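\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\renewcommand{\restriction}{\mathbin\upharpoonright}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\HS}{\mathsf{HS}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\otp}{otp}
\newcommand{\forces}{\mathrel{\Vdash}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\power}{\mathcal{P}}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\cS}{\mathcal S}
\newcommand{\tup}[1]{\langle#1\rangle}
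\newcommand{\cat}{{}^\frown}

\title{Critical cardinals without Radin forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hayut and Karagila proved that a supercompact cardinal $\kappa$ can be made, in a symmetric extension, a critical cardinal with a singular successor. We give a short proof in which their supercompact Radin forcing is replaced by increasing chains of sets with Easton support, ordered by reverse inclusion. The proof does not assume $\GCH$, and it gives $\kappa^+$ any prescribed regular cofinality $\mu\leq\kappa$. The case $\mu=\kappa$ answers one of their questions.
\end{abstract}
\maketitle

\section{Introduction}
Under the Axiom of Choice, measurability can be defined either by ultrafilters or by elementary embeddings. In $\ZF$ the second definition is the stronger one: $\omega_1$ can carry a measure \cite{Jech1968}, whereas the critical point of an elementary embedding from $V_{\kappa+1}$ into a transitive set is always inaccessible. Hayut and Karagila \cite{HK} call such a critical point a \textit{critical cardinal}. Their main theorem shows that the largeness of a critical cardinal does not even make its successor regular. Starting with $\GCH$, a supercompact $\kappa$, and a regular $\mu<\kappa$, they construct a symmetric extension where $\kappa$ is critical and $\cf(\kappa^+)=\mu$.

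Their proof, the only one we know of, uses supercompact Radin forcing. It needs a coherent sequence of supercompact measures with a repeat point, a strong form of the Prikry property, and a transfinite iteration of ultrapowers which produces a generic filter over the target model.

We show that all of this can be avoided. What the proof needs from the Radin club is that it is an increasing chain of small sets covering a large set $X$, and that once $j``X$ is put on the chain, the image of the forcing under an embedding $j$ splits into the original forcing and an upper part. We force such a chain directly, with Easton support. The upper part is then highly closed, so a generic filter for it is found by listing its dense sets. A single ultrapower suffices, and no preparatory forcing is needed. The same argument gives $\cf(\kappa^+)=\kappa$, which answers the first part of \cite[Question~5.7]{HK}.

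Much of the plan is inherited from \cite{HK}: permuting the set underlying the chain, counting orbits to preserve a cardinal, and lifting an embedding by partially interpreting names. Collapsing cofinally many cardinals while preserving their supremum goes back to Feferman and Levy \cite{FL}. Easton support combined with finitely supported names was used to lift embeddings by Hayut and Karagila \cite{HKsmall} and by Karagila and Yuan \cite{KY}, for products of forcings below $\kappa$; the latter also use permutations which move few points, as we do. Splitting a forcing at a member of a chain is familiar from side conditions as well (e.g.\ \cite{Neeman}), and Easton support appears inside a collapse in Shioya's \cite{Shioya}. Our contribution is the symmetric system of Section~\ref{section:succ}.

\subsection{The structure of this paper}
Section~\ref{section:prelims} lists the textbook facts that we use. In Section~\ref{section:lifting} we prove the case of the known lifting criterion that we need. In Section~\ref{section:succ} we define the symmetric system and prove the theorem. No result of \cite{HK} is assumed.

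\section{Technical preliminaries}\label{section:prelims}
The ground model $V$ satisfies $\ZFC$. Forcing notions have a maximum, $q\leq p$ means that $q$ is the stronger condition, and $\PP\restriction m=\{p\in\PP\mid p\leq m\}$. We write $f``A$ for the image of $A$ under $f$, and $\tup{\dot x,\dot y}^\bullet$ for the canonical name of an ordered pair.

\subsection{Symmetric extensions}
A \textit{symmetric system} $\cS=\tup{\PP,\sG,\sF}$ consists of a forcing, a group of its automorphisms, and a filter of subgroups of $\sG$ closed under conjugation. The group acts on names by $\pi\dot x=\{\tup{\pi p,\pi\dot y}\mid\tup{p,\dot y}\in\dot x\}$, and $\sym(\dot x)$ is the stabilizer of $\dot x$. Recursively, $\dot x\in\HS$ if $\sym(\dot x)\in\sF$ and $\dot y\in\HS$ whenever $\tup{p,\dot y}\in\dot x$.

For a $V$-generic $G\subseteq\PP$, the \textit{symmetric extension} $W=\{\dot x^G\mid\dot x\in\HS\}$ is a transitive model of $\ZF$ with $V\subseteq W\subseteq V[G]$. Restricting the quantifiers in the definition of forcing to $\HS$ gives a relation $\forces^\HS$ with the usual two properties. For $\dot x\in\HS$, or a tuple of such names, $W\models\varphi(\dot x^G)$ if and only if $p\forces^\HS\varphi(\dot x)$ for some $p\in G$. And if $\pi\in\sG$ and $p\forces^\HS\varphi(\dot x)$, then $\pi p\forces^\HS\varphi(\pi\dot x)$; this is the Symmetry Lemma. See \cite[Chapters~14 and~15]{Jech2003}.

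\subsection{Supercompact cardinals}
If $\kappa$ is supercompact and $\theta\geq\kappa$, then $\power_\kappa(\theta)$ carries a normal fine measure. The ultrapower embedding $j\colon V\to M$ has critical point $\kappa$, and $M^\theta\subseteq M$. The next theorem serves only to remove the assumption of $\GCH$.

\begin{theorem*}[Solovay \cite{Solovay}; see {\cite[Theorem~20.8]{Jech2003}}]
If $\kappa$ is supercompact and $\theta>\kappa$ is a singular strong limit cardinal, then $2^\theta=\theta^+$.
\end{theorem*}

\section{Lifting embeddings to symmetric extensions}\label{section:lifting}
The following lemma is the product case of \cite[Theorem~4.7]{HK}, with the weaker hypothesis on the filter introduced in \cite{HKsmall}. Close variants appear in \cite[\S2.2]{KY} and \cite[Theorem~4.5]{DGK}. We include the whole proof.

\begin{lemma}\label{lemma:lifting}
Let $\cS=\tup{\PP,\sG,\sF}$ be a symmetric system, and let $j\colon V\to M$ be an elementary embedding, definable in $V$, with critical point $\kappa$. Suppose that $M$ contains forcings $\PP$ and $\QQ$, and an isomorphism $\tup{p,q}\mapsto p\cat q$ from $\PP\times\QQ$ onto $j(\PP)\restriction m$ for some $m\in j(\PP)$. Suppose also that:
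\begin{enumerate}
\item $p\cat q\leq j(p)$ and $j(\pi)(p\cat q)=(\pi p)\cat q$ for all $p\in\PP$, $q\in\QQ$, and $\pi\in\sG$;
\item there is an $M$-generic filter $H\subseteq\QQ$ in $V$;
\item $\{\pi\in\sG\mid j(\pi)\in K\}\in\sF$ for every $K\in j(\sF)$.
\end{enumerate}
Let $W$ be a symmetric extension by $\cS$. Then $j$ extends to an elementary embedding $j^*\colon W\to N$, where $N\subseteq W$ is transitive and $j^*\restriction a\in W$ for every $a\in W$. In particular, $\kappa$ is critical and regular in $W$.
\end{lemma}
\begin{proof}
Let $G$ be the $V$-generic filter giving $W$. It is generic over $M[H]\subseteq V$, so $G\times H$ is $M$-generic by the product lemma. Hence
\[G^*=\{r\in j(\PP)\mid p\cat q\leq r\text{ for some }p\in G\text{ and }q\in H\}\]
is $M$-generic for $j(\PP)$, and $j``G\subseteq G^*$ by (1). Write $j(\HS)$ for the hereditarily symmetric names of $j(\cS)$ in $M$, and let $N$ be the symmetric extension of $M$ given by $G^*$. Set $j^*(\dot x^G)=j(\dot x)^{G^*}$ for $\dot x\in\HS$. If $p\in G$ forces $\varphi(\dot x)$, then $j(p)\in G^*$ forces $\varphi(j(\dot x))$ over $M$. So $j^*\colon W\to N$ is well-defined and elementary, and check names show that it extends $j$.

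Working in $V$, translate each $j(\PP)$-name $\dot y\in M$ into a $\PP$-name by the recursion
\[\dot y^H=\{\tup{p,\dot z^H}\mid p\cat q\leq r\text{ for some }q\in H\text{ and some }r\text{ with }\tup{r,\dot z}\in\dot y\}.\]
Induction on $\dot y$ gives
\begin{equation}\tag{$*$}
(\dot y^H)^G=\dot y^{G^*}\qquad\text{and}\qquad\pi(\dot y^H)=(j(\pi)\dot y)^H\quad\text{for }\pi\in\sG.
\end{equation}
The first identity is the definition of $G^*$. The second holds because, by (1), $p\cat q\leq r$ if and only if $(\pi p)\cat q\leq j(\pi)r$.

By $(*)$, $\pi$ fixes $\dot y^H$ whenever $j(\pi)$ fixes $\dot y$. So (3) and induction show that $\dot y^H\in\HS$ for all $\dot y\in j(\HS)$, and thus $N\subseteq W$. Next, for $\dot a\in\HS$ let
\[\dot k=\bigl\{\bigl\langle p,\tup{\dot x,j(\dot x)^H}^\bullet\bigr\rangle\bigm|\tup{p,\dot x}\in\dot a\bigr\}.\]
The names appearing in $\dot k$ are in $\HS$. By $(*)$ we have $\pi(j(\dot x)^H)=j(\pi\dot x)^H$, so $\sym(\dot a)\subseteq\sym(\dot k)$. Therefore $\dot k\in\HS$, and $j^*\restriction\dot a^G=\dot k^G\in W$.

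In particular, $W$ contains the transitive set $j^*(W_{\kappa+1})$ and the elementary embedding $j^*\restriction W_{\kappa+1}\colon W_{\kappa+1}\to j^*(W_{\kappa+1})$, whose critical point is $\kappa$. Finally, if $\alpha<\kappa$ and $f\colon\alpha\to\kappa$ is in $W$, then $j^*(f)=f$ is bounded in $j(\kappa)$, so $f$ is bounded in $\kappa$.
\end{proof}

\section{Singular successors of critical cardinals}\label{section:succ}
\begin{theorem}\label{thm:main}
Let $\kappa$ be supercompact and let $\mu\leq\kappa$ be an infinite regular cardinal. There is a symmetric extension in which $\kappa$ is a critical cardinal and $\cf(\kappa^+)=\mu$.
\end{theorem}

\subsection{The symmetric chain system}
Let $\lambda_i=\beth_{\kappa+i}$ for $i<\mu$, and let $\lambda=\beth_{\kappa+\mu}$ be their supremum. This is a strong limit cardinal of cofinality $\mu$, and it will become $\kappa^+$. Let
\[X=\{\tup{i,\xi}\mid i<\mu,\ \xi<\lambda_i\},\]
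and call $\{i\}\times\lambda_i$ the $i$th \textit{column} of $X$. As $\lambda_0=\kappa$, we have $\mu\times\kappa\subseteq X$. Put $\gamma=\mu$ if $\mu<\kappa$, and $\gamma=0$ otherwise.

\begin{definition}\label{def:forcing}
A condition in $\PP$ is a partial function $p$ from $\kappa\setminus\gamma$ to the nonempty subsets of $X$ such that
\begin{enumerate}
\item[(a)] $p(\alpha)\subseteq p(\beta)$ whenever $\alpha<\beta$ are in $\dom p$;
\item[(b)] $\sum_{\alpha\in\delta\cap\dom p}|p(\alpha)|<\delta$ for every inaccessible $\delta\leq\kappa$.
\end{enumerate}
We order $\PP$ by letting $q\leq p$ if $q\supseteq p$.
\end{definition}

Write $s(p)$ for the union of the values of $p$. By (b) at $\delta=\kappa$, both $\dom p$ and $s(p)$ have size ${<}\kappa$. The union of a descending sequence of at most $\gamma$ conditions is a condition, since the sum in (b) is empty for $\delta\leq\gamma$, and every inaccessible $\delta>\gamma$ is regular. So if $\mu<\kappa$, then $\PP$ preserves the regularity of $\mu$.

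Let $\sG$ be the group of permutations of $X$ which move fewer than $\kappa$ points and map every column onto itself. We regard it as a group of automorphisms of $\PP$, where $\dom\pi p=\dom p$ and $(\pi p)(\alpha)=\pi``p(\alpha)$. For a finite $e\subseteq\mu$, let $\fix(e)$ consist of those $\pi\in\sG$ which are the identity on the $i$th column for all $i\in e$. These are normal subgroups of $\sG$, so the filter $\sF$ that they generate is closed under conjugation.

Let $\cS=\tup{\PP,\sG,\sF}$, fix a $V$-generic $G\subseteq\PP$, and let $W$ be the symmetric extension.

\begin{lemma}\label{lemma:collapse}
For every $i<\mu$ there is an injection from $\lambda_i$ into $\kappa$ in $W$.
\end{lemma}
\begin{proof}
The name $\{\tup{p,\tup{\check\alpha,\check\xi}^\bullet}\mid\alpha\in\dom p,\ \tup{i,\xi}\in p(\alpha)\}$ is fixed by $\fix(\{i\})$, so its interpretation $R\subseteq\kappa\times\lambda_i$ is in $W$. Each section $R_\alpha=\{\xi\mid\tup{\alpha,\xi}\in R\}$ is either empty or read off a single value of a condition, so it has order type ${<}\kappa$.

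The sections cover $\lambda_i$ by genericity: for any $p\in\PP$ and $x\in X$, the function $p\cup\{\tup{\alpha,s(p)\cup\{x\}}\}$ is a condition for all sufficiently large $\alpha<\kappa$. Send $\xi<\lambda_i$ to $\tup{\alpha,\otp(R_\alpha\cap\xi)}$, where $\alpha$ is least with $\xi\in R_\alpha$. This is an injection in $W$ from $\lambda_i$ into $\kappa\times\kappa$, which has size $\kappa$.
\end{proof}

\begin{lemma}\label{lemma:preserve}
There is no surjection from $\kappa$ onto $\lambda$ in $W$.
\end{lemma}
\begin{proof}
Suppose that $\dot f\in\HS$ and $\dot f^G\colon\kappa\to\lambda$. Work in $V$, and choose a finite $e\subseteq\mu$ with $\fix(e)\subseteq\sym(\dot f)$. Let
\[Y=(\mu\times\kappa)\cup\bigcup_{i\in e}\bigl(\{i\}\times\lambda_i\bigr)\qquad\text{and}\qquad\PP_Y=\{p\in\PP\mid s(p)\subseteq Y\}.\]
Then $\kappa\leq|Y|<\lambda$. A condition in $\PP_Y$ is coded by a subset of $\kappa\times Y$, so $|\PP_Y|\leq2^{|Y|}<\lambda$.

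For every $p\in\PP$ there is $\pi\in\fix(e)$ with $\pi p\in\PP_Y$. Indeed, since $|s(p)|<\kappa$, we can assign to the points of $s(p)\setminus Y$ distinct partners in $(\mu\times\kappa)\setminus s(p)$, each in the same column as its point. Let $\pi$ exchange each point with its partner and fix everything else.

Let $A$ be the set of $\xi<\lambda$ such that for some $p\in\PP$ and $\zeta<\kappa$,
\[p\forces^\HS\dot f\text{ is a function and }\dot f(\check\zeta)=\check\xi.\]
By the Symmetry Lemma we can always take $p\in\PP_Y$. Each pair $\tup{p,\zeta}$ accounts for at most one $\xi$, so $|A|\leq|\PP_Y|\cdot\kappa<\lambda$. Thus $A\neq\lambda$, while the range of $\dot f^G$ is included in $A$.
\end{proof}

\subsection{The embedding}
Let $\theta=\beth_{\kappa+\kappa}$, a strong limit cardinal of cofinality $\kappa$. Then
\begin{equation}\tag{$\dagger$}
\lambda\leq\theta=\theta^{<\kappa},\qquad 2^\theta=\theta^+,\qquad\text{and no cardinal in }(\kappa,\theta]\text{ is inaccessible},
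\end{equation}
where $2^\theta=\theta^+$ follows from Solovay's theorem. Let $j\colon V\to M$ be the ultrapower by a normal fine measure on $\power_\kappa(\theta)$. Since $M^\theta\subseteq M$, the two models agree on cardinalities and on inaccessibility up to $\theta$. Both $X$ and $\PP$ have size at most $\theta^{<\kappa}=\theta$, so $X$, $\PP$, $j\restriction X$, and $j\restriction\PP$ all belong to $M$.

\begin{lemma}\label{lemma:factor}
$\cS$ and $j$ satisfy the hypotheses of Lemma~\ref{lemma:lifting}.
\end{lemma}
\begin{proof}
Let $m=\{\tup{\kappa,j``X}\}$. This is a condition in $j(\PP)$, because $|j``X|\leq\theta$ in $M$, and every inaccessible of $M$ above $\kappa$ is above $\theta$. Define
\[\QQ=\{q\in j(\PP)\mid\kappa<\alpha\text{ and }j``X\subseteq q(\alpha)\text{ for all }\alpha\in\dom q\}\]
and $p\cat q=j(p)\cup m\cup q$ for $p\in\PP$ and $q\in\QQ$.

As the domain and the values of $p\in\PP$ have size ${<}\kappa$, we have $\dom j(p)=\dom p$ and $j(p)(\alpha)=j``p(\alpha)$. So $p\cat q$ satisfies (a), and it satisfies (b) since each of its three pieces does. Conversely, let $r\leq m$. By (a), the part of $r$ above $\kappa$ is in $\QQ$, and the values of $r\restriction\kappa$ are subsets of $j``X$. Taking their preimages under $j$ gives a function $p$ which inherits (a) and (b) from $r$, so $p\in\PP$ and $j(p)=r\restriction\kappa$. All the orders are reverse inclusion. Hence $\tup{p,q}\mapsto p\cat q$ is an isomorphism from $\PP\times\QQ$ onto $j(\PP)\restriction m$, and it lies in $M$. We now check the three numbered conditions.

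(1) Clearly $p\cat q\leq j(p)$. Let $\pi\in\sG$, and let $S$ be the set of points it moves. Since $|S|<\kappa$, the set of points moved by $j(\pi)$ is $j(S)=j``S\subseteq j``X$. So $j(\pi)$ maps every subset of $j(X)$ which includes $j``X$ onto itself, and therefore it fixes $m$ and every $q\in\QQ$. As $j(\pi)j(p)=j(\pi p)$, we get $j(\pi)(p\cat q)=(\pi p)\cat q$.

(2) Any descending sequence in $\QQ$ of length ${<}\theta^+$ belongs to $M$, and its union is in $\QQ$: the sum in (b) is empty for $\delta\leq\kappa$, and all the other relevant $\delta$ are regular in $M$ and above $\theta$. Every subset of $\QQ$ in $M$ is represented by a function $\power_\kappa(\theta)\to\power(\PP)$, so there are at most $(2^\theta)^\theta=\theta^+$ of them. We can therefore build in $V$ a descending sequence of length $\theta^+$ which meets every dense subset of $\QQ$ in $M$. Let $H$ be the filter that it generates.

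(3) Let $K\in j(\sF)$. There is a finite $E\subseteq j(\mu)$ such that $K$ contains every member of $j(\sG)$ which is the identity on the columns indexed by $E$. Let $\pi\in\fix(E\cap\mu)$. As we saw in (1), every point moved by $j(\pi)$ has the form $j(\tup{i,\xi})$, where $\pi$ moves $\tup{i,\xi}$. Then $i\notin E$, and $j(\tup{i,\xi})=\tup{i,j(\xi)}$ since $i<\mu\leq\kappa$. So $j(\pi)\in K$. Thus the group $\{\pi\in\sG\mid j(\pi)\in K\}$ includes $\fix(E\cap\mu)$, and it belongs to $\sF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lemma:lifting} and~\ref{lemma:factor}, $\kappa$ is critical and regular in $W$. By Lemmas~\ref{lemma:collapse} and~\ref{lemma:preserve}, $\lambda=(\kappa^+)^W$. The sequence $\tup{\lambda_i\mid i<\mu}$ is in $V$, and it is increasing and cofinal in $\lambda$. Finally, $\mu$ is regular in $W$: either $\mu=\kappa$, or $\mu<\kappa$ and $\PP$ preserves its regularity. So $W\models\cf(\kappa^+)=\mu$.
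\end{proof}

\begin{remark}
As in \cite{HK}, the embedding lifts to all of $W$, and its restriction to each set of $W$ is in $W$. The proof uses only that $\kappa$ is $\theta$-supercompact for some $\theta$ satisfying $(\dagger)$. Under $\GCH$ we have $\lambda=\kappa^{+\mu}$, the same cardinal as in \cite{HK}, and we may take $\theta=\lambda^{<\kappa}$. The construction there is carried out with a $(2^{\lambda^{<\kappa}})^+$-supercompact cardinal.
\end{remark}

Lemma~\ref{lemma:preserve} depends on there being fewer than $\lambda$ columns, so the construction does not apply to a regular $\lambda$. We leave open the second part of \cite[Question~5.7]{HK}.

\begin{question}[Hayut--Karagila]
Is it consistent that $\kappa$ is critical and $\kappa^+$ is measurable?
\end{question}

\begin{thebibliography}{99}
\bibitem{DGK} H.~Duncan, G.~Goldberg, and A.~Karagila, \emph{Large cardinals, small violations of choice}, arXiv:2611.05140 (2026).
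\bibitem{FL} S.~Feferman and A.~Levy, \emph{Independence results in set theory by Cohen's method II}, Notices Amer. Math. Soc. \textbf{10} (1963), 593.
\bibitem{HK} Y.~Hayut and A.~Karagila, \emph{Critical cardinals}, Israel J. Math. \textbf{236} (2020), no.~1, 449--472. arXiv:1805.02533.
\bibitem{HKsmall} Y.~Hayut and A.~Karagila, \emph{Small measurable cardinals}, Arch. Math. Logic \textbf{65} (2026), no.~4, 465--475. arXiv:2212.07973.
\bibitem{Jech1968} T.~Jech, \emph{$\omega_1$ can be measurable}, Israel J. Math. \textbf{6} (1968), 363--367.
\bibitem{Jech2003} T.~Jech, \emph{Set theory}, third millennium edition, Springer, Berlin, 2003.
\bibitem{KY} A.~Karagila and J.~Yuan, \emph{Critical embeddings}, arXiv:2401.02951.
\bibitem{Neeman} I.~Neeman, \emph{Forcing with sequences of models of two types}, Notre Dame J. Form. Log. \textbf{55} (2014), 265--298.
\bibitem{Shioya} M.~Shioya, \emph{The Easton collapse and a saturated filter}, RIMS K\^oky\^uroku \textbf{1754} (2011).
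\bibitem{Solovay} R.~M. Solovay, \emph{Strongly compact cardinals and the GCH}, Proceedings of the Tarski Symposium, Proc. Sympos. Pure Math., vol.~25, Amer. Math. Soc., 1974, pp.~365--372.
\end{thebibliography}
\end{document}
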